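\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A short proof of the measurable carpenter's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Bownik and Szyszkowski \cite{bs} that Kadison's Carpenter's Theorem admits a measurable selector. A single sequence of plane rotations produces the projection in all cases, without rearranging or splitting the prescribed diagonal. As an application we find a formula for the selector and show that it is continuous in the strong operator topology.
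\end{abstract}

\maketitle

\section{Introduction}

The sequences that occur as diagonals of orthogonal projections were determined by Kadison \cite{k1, k2}.

\begin{theorem}[Kadison]\label{Kadison}
For a sequence $d=(d_i)_{i\in\N}$ with terms in $[0,1]$, put
\begin{equation}\label{ab}
a=\sum_{d_i\le 1/2} d_i, \qquad b=\sum_{d_i>1/2}(1-d_i).
\end{equation}
Then $d$ is the diagonal of an orthogonal projection precisely when
\begin{enumerate}[(i)]
\item $a+b=\infty$, or
\item $a+b<\infty$ and $a-b\in\Z$.
\end{enumerate}
\end{theorem}

The sufficiency of (i) or (ii) is known as Carpenter's Theorem. Further proofs of it were found by Argerami \cite{ar}, by Bownik and Jasper \cite{bj}, and by Kaftal and Larson \cite{kl}. Each of them uses different constructions for different kinds of sequences, together with a form of the Schur--Horn theorem. Bownik and Jasper \cite{bj} also asked whether the projection can be chosen to depend measurably on its diagonal. Bownik and Szyszkowski \cite{bs} proved that it can. From this they deduced a description of the spectral functions of shift-invariant spaces and a version of Carpenter's Theorem in von Neumann algebras of type I$_\infty$.

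Our purpose is to give a simpler proof of their result. Throughout, $H$ is a real or complex Hilbert space with a fixed orthonormal basis $(e_i)_{i\in\N}$, where $\N=\{1,2,\ldots\}$.

\begin{definition}\label{mp}
A {\it measurable projection} on a measurable space $X$ is a map $P:X\to\mathcal B(H)$ whose values are orthogonal projections and whose entries $x\mapsto\langle P(x)e_i,e_j\rangle$, $i,j\in\N$, are measurable. The entries with $i=j$ form the {\it diagonal} of $P$.
\end{definition}

Since $\|P(x)\|\le 1$, measurability of the entries is the same as weak operator measurability. The following is \cite[Theorem 1.2]{bs}.

\begin{theorem}[Bownik, Szyszkowski]\label{main}
Suppose that $f_i:X\to[0,1]$, $i\in\N$, are measurable functions on a measurable space $X$, and that for every $x\in X$ the sequence $(f_i(x))_{i\in\N}$ satisfies condition {\rm (i)} or {\rm (ii)} of Theorem \ref{Kadison}. Then $(f_i)_{i\in\N}$ is the diagonal of a measurable projection $P:X\to\mathcal B(H)$.
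\end{theorem}

The only earlier proof known to us is the one in \cite{bs}. It partitions $X$ according to the shape of the diagonal and cuts the diagonal into subsequences by measurable permutations. It then applies the algorithm of \cite[Section 4]{bj} in case (i), and a measurable Schur--Horn theorem of Benac, Massey, and Stojanoff (see \cite[Theorem 3.3]{bs}) in case (ii). One could instead combine Theorem \ref{Kadison} with the Jankov--von Neumann selection theorem. That route presupposes Carpenter's Theorem, and it yields a universally measurable selector, whereas an arbitrary measurable space $X$ requires a Borel one.

The proof below uses none of these tools. In particular, it does not use Theorem \ref{Kadison}, so it includes a proof of Carpenter's Theorem. Given any $d\in[0,1]^\N$, we round up the partial sums of $d$. The increments of the rounded sums are zeros and ones, so they define a diagonal projection $Q$. One rotation for each term of $d$ then gives an orthonormal sequence $(v_n)$ with $\langle Qv_n,v_n\rangle=d_n$, and our selector is the compression of $Q$ to the closed span of $(v_n)$. This construction is carried out in Section \ref{S2}. What remains is to see that the span is invariant under $Q$, which takes one estimate in case (i) and one in case (ii). They are given in Sections \ref{S3} and \ref{S4}. Section \ref{S5}, which is not needed for Theorem \ref{main}, shows that the selector is even continuous.

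Several ingredients come from earlier work. Successive plane rotations go back to Kadison's proof of the finite dimensional case \cite[Theorem 7]{k1}. Loonis and Mary \cite{lm} turned that proof into a closed formula for a finite projection matrix with a given diagonal, governed by the places where the partial sums pass an integer. We claim no novelty for the construction in finite dimensions. Fractional remainders are also carried from one block to the next in \cite{kl}. The recursion \eqref{rot} and the product estimate \eqref{prod} follow Bownik, Jasper, and Siudeja \cite[Lemma 3.1]{bjs}, who use them to prove that a rotated sequence is complete. Our contribution is the observation that the same rotations work for every sequence in Theorem \ref{Kadison}, taken in its given order, once completeness is replaced by invariance of the span. Measurability is then immediate.

\section{Construction of the selector}\label{S2}

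Fix a sequence $d=(d_n)_{n\in\N}$ in $[0,1]$. Let $S_0=c_0=0$, and for $n\in\N$ let
\[
S_n=d_1+\dots+d_n,\qquad
c_n=\lceil S_n\rceil-S_n\in[0,1),\qquad
\lambda_n=\lceil S_n\rceil-\lceil S_{n-1}\rceil\in\{0,1\}.
\]
We have $\lambda_n=0$ if $d_n\le c_{n-1}$, and $\lambda_n=1$ otherwise. Either way $d_n$ lies between $c_{n-1}$ and $\lambda_n$. Hence, with the convention $0/0=0$,
\[
t_n=\frac{d_n-\lambda_n}{c_{n-1}-\lambda_n}\in[0,1].
\]
Since $d_n+c_n=c_{n-1}+\lambda_n$, we obtain
\begin{equation}\label{convex}
d_n=t_nc_{n-1}+(1-t_n)\lambda_n,\qquad c_n=(1-t_n)c_{n-1}+t_n\lambda_n.
\end{equation}

Enlarge $H$ by one basis vector $e_0$ to a Hilbert space $K$ with orthonormal basis $(e_n)_{n\ge0}$. Let $Q$ be the projection on $K$ given by $Qe_0=0$ and $Qe_n=\lambda_ne_n$, $n\in\N$. It leaves each subspace $K_n=\spa\{e_0,\ldots,e_n\}$ invariant. Starting from $u_0=e_0$, define for $n\in\N$
\begin{equation}\label{rot}
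v_n=\sqrt{t_n}\,u_{n-1}-\sqrt{1-t_n}\,e_n,\qquad
u_n=(-1)^{\lambda_n}\big(\sqrt{1-t_n}\,u_{n-1}+\sqrt{t_n}\,e_n\big).
\end{equation}
The sign $(-1)^{\lambda_n}$ matters only in Section \ref{S5}.

\begin{lemma}\label{basis}
For each $n\in\N$, the vectors $v_1,\ldots,v_n,u_n$ form an orthonormal basis of $K_n$, and
\[
\langle Qv_n,v_n\rangle=d_n,\qquad \langle Qu_n,u_n\rangle=c_n.
\]
\end{lemma}

\begin{proof}
We use induction, starting from the basis $u_0$ of $K_0$, for which $\langle Qu_0,u_0\rangle=c_0$. By the inductive hypothesis, $v_1,\ldots,v_{n-1},u_{n-1},e_n$ is an orthonormal basis of $K_n$. Formula \eqref{rot} applies an orthogonal $2\times2$ matrix to its last two vectors, which proves the first claim. Moreover,
\[
\langle Qu_{n-1},u_{n-1}\rangle=c_{n-1},\qquad
\langle Qe_n,e_n\rangle=\lambda_n,\qquad
\langle Qu_{n-1},e_n\rangle=0.
\]
Thus the two identities follow from \eqref{convex}.
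\end{proof}

By Lemma \ref{basis} there is an isometry $V:H\to K$ with $Ve_i=v_i$ for $i\in\N$. Define
\[
P_d=V^*QV\in\mathcal B(H).
\]

\begin{lemma}\label{selector}
The operator $P_d$ is self-adjoint, its diagonal is $d$, and its entry $\langle P_de_i,e_j\rangle$ is a Borel function of $d_1,\ldots,d_{\max(i,j)}$. It is a projection provided that
\begin{equation}\label{crit}
\lim_{n\to\infty}\langle Qv_i,u_n\rangle=0\qquad\text{for every }i\in\N.
\end{equation}
\end{lemma}

\begin{proof}
Clearly $P_d$ is self-adjoint and $\langle P_de_i,e_j\rangle=\langle Qv_i,v_j\rangle$. This number equals $d_i$ when $i=j$. It is computed from $d_1,\ldots,d_{\max(i,j)}$ by a fixed finite sequence of arithmetic operations, ceilings, and square roots, so it is a Borel function of these variables.

For $n\ge i$ we have $Qv_i\in K_n$, and so Lemma \ref{basis} gives
\[
Qv_i=\sum_{j=1}^n\langle Qv_i,v_j\rangle v_j+\langle Qv_i,u_n\rangle u_n.
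\]
If \eqref{crit} holds, then every $Qv_i$ lies in the closed span of $(v_j)_{j\in\N}$, which is the range of the projection $VV^*$. Therefore $VV^*QV=QV$, and $P_d^2=V^*Q(VV^*QV)=V^*QV=P_d$.
\end{proof}

\section{Nonsummable case}\label{S3}

In this section and the next, $a$ and $b$ are the sums \eqref{ab} associated with $d$.

\begin{theorem}\label{nonsum}
If $a+b=\infty$, then $P_d$ is a projection.
\end{theorem}

\begin{proof}
For $n>i$ the vector $Qv_i\in K_i$ is orthogonal to $e_n$. Hence, by \eqref{rot},
\begin{equation}\label{step}
\langle Qv_i,u_n\rangle=(-1)^{\lambda_n}\sqrt{1-t_n}\,\langle Qv_i,u_{n-1}\rangle.
\end{equation}
Iterating this identity yields
\begin{equation}\label{prod}
|\langle Qv_i,u_n\rangle|^2\le\prod_{k=i+1}^n(1-t_k)\le\exp\bigg(-\sum_{k=i+1}^n t_k\bigg).
\end{equation}
Since $|c_{k-1}-\lambda_k|\le1$ and $\lambda_k\in\{0,1\}$, we have $t_k\ge|d_k-\lambda_k|\ge\min(d_k,1-d_k)$. Thus $\sum_k t_k\ge a+b=\infty$, and \eqref{crit} holds.
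\end{proof}

\section{Summable case}\label{S4}

\begin{theorem}\label{sum}
If $a+b<\infty$ and $a-b\in\Z$, then $P_d$ is a projection.
\end{theorem}

\begin{proof}
For $n\ge i$, Lemma \ref{basis} gives $v_i\perp u_n$ and $\|Qu_n\|^2=\langle Qu_n,u_n\rangle=c_n$. Hence,
\begin{equation}\label{var}
|\langle Qv_i,u_n\rangle|^2=|\langle v_i,Qu_n-c_nu_n\rangle|^2
\le\|Qu_n-c_nu_n\|^2=c_n(1-c_n)\le\dist(S_n,\Z).
\end{equation}
The sum $S_n$ differs by an integer from
\[
\sum_{k\le n,\ d_k\le1/2}d_k\ -\sum_{k\le n,\ d_k>1/2}(1-d_k),
\]
which converges to the integer $a-b$. Thus $\dist(S_n,\Z)\to0$, and \eqref{crit} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $x\in X$ let $P(x)=P_d$, where $d=(f_i(x))_{i\in\N}$. Each $P(x)$ is an orthogonal projection by Theorem \ref{nonsum} or Theorem \ref{sum}. By Lemma \ref{selector}, the diagonal of $P$ is $(f_i)_{i\in\N}$, and each entry of $P$ is a Borel function of finitely many of the $f_i$, hence measurable.
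\end{proof}

\section{Applications}\label{S5}

We finish with two consequences of the construction. Note that \eqref{step} and \eqref{var} were derived without any assumption on $a$ and $b$, so they hold for all $d\in[0,1]^\N$.

\subsection{A formula for the selector}
The next result is an infinite counterpart of the formula of Loonis and Mary \cite{lm}.

\begin{theorem}\label{formula}
For every $d\in[0,1]^\N$ and $i<j$,
\begin{equation}\label{entry}
\langle P_de_i,e_j\rangle=\sqrt{\min\{d_ic_i,\,(1-d_i)(1-c_i)\}}\ \sqrt{t_j}\prod_{k=i+1}^{j-1}(-1)^{\lambda_k}\sqrt{1-t_k}.
\end{equation}
\end{theorem}

\begin{proof}
Since $Qv_i\perp e_j$, we have
\begin{equation}\label{last}
\langle P_de_i,e_j\rangle=\langle Qv_i,v_j\rangle=\sqrt{t_j}\,\langle Qv_i,u_{j-1}\rangle.
\end{equation}
In view of \eqref{step}, it suffices to identify $\langle Qv_i,u_i\rangle$ with the first factor in \eqref{entry}. By \eqref{rot} and \eqref{convex},
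\[
\langle Qv_i,u_i\rangle=\sqrt{t_i(1-t_i)}\,|c_{i-1}-\lambda_i|=\sqrt{(d_i-\lambda_i)(c_i-\lambda_i)}.
\]
The difference $d_ic_i-(1-d_i)(1-c_i)=c_{i-1}+\lambda_i-1$ is negative exactly when $\lambda_i=0$. Hence $(d_i-\lambda_i)(c_i-\lambda_i)$ is the minimum appearing in \eqref{entry}.
\end{proof}

\subsection{Continuous selector}
Although $c_n$ and $\lambda_n$ jump when a partial sum passes an integer, the entries of $P_d$ do not. We have not found the following statement in the literature.

\begin{theorem}\label{cont}
Suppose that $f_i:X\to[0,1]$, $i\in\N$, are continuous functions on a topological space $X$, and that for every $x\in X$ the sequence $(f_i(x))_{i\in\N}$ satisfies condition {\rm (i)} or {\rm (ii)} of Theorem \ref{Kadison}. Then $(f_i)_{i\in\N}$ is the diagonal of a projection-valued map $P:X\to\mathcal B(H)$ that is continuous in the strong operator topology.
\end{theorem}

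\begin{proof}
Take $P$ as in the proof of Theorem \ref{main}. On the set of orthogonal projections, entrywise, weak, and strong convergence coincide. It is therefore enough to show that, for $i<j$, the function $p(d)=\langle P_de_i,e_j\rangle$ is continuous on $[0,1]^\N$ with the product topology.

By \eqref{last}, \eqref{step}, and \eqref{var},
\[
|p(d)|^2\le|\langle Qv_i,u_k\rangle|^2\le\dist(S_k,\Z)\qquad\text{for }i\le k<j.
\]
Thus $p$ vanishes, and is continuous, at every $d$ for which one of $S_i,\ldots,S_{j-1}$ is an integer. The remaining sequences form an open set. On this set $c_i,\ldots,c_{j-1}$ are continuous with values in $(0,1)$, the numbers $\lambda_k$ with $i<k<j$ are locally constant, and
\[
t_k=\min\bigg\{\frac{d_k}{c_{k-1}},\ \frac{1-d_k}{1-c_{k-1}}\bigg\}\qquad\text{for }i<k\le j.
\]
Hence every factor in \eqref{entry} is continuous there.
\end{proof}

\end{document}
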